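\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Stability of the Gapless Topological ``Haldane Liquid'' in a One-Dimensional Dipolar Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the string order, edge degeneracy, and entanglement degeneracy of the Haldane liquid survive all sufficiently weak, translation-invariant local perturbations that respect particle number and spin-flip symmetry. The full $1/r^3$ interaction, dipolar spin exchange, and transverse fields are allowed, at any nonzero filling. All levels in an energy window of fixed width are paired up to exponentially small splittings, and the edge modes are exponentially localized. The proof uses a Peierls argument that requires no spectral gap, no exact solution, and no positivity of path-integral weights.
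\end{abstract}
\maketitle

\section{Introduction}
We prove that the topological properties of the Haldane liquid persist on an open set of interacting Hamiltonians. This phase was predicted for hardcore polar molecules by Kestner, Wang, Sau, and Das Sarma \cite{Kestner}. Their analysis keeps only nearest-neighbor interactions. It also rests on a special feature of $t$--$J_z$ chains \cite{Batista}: the left-to-right sequence of spins is conserved. The exact edge operators found later \cite{Rakovszky} rely on the same conservation law, which any spin exchange or transverse field destroys.

Gapless topological phases have since been studied widely \cite{Keselman,Scaffidi,Verresen,Review}. Thorngren, Vishwanath, and Verresen \cite{Thorngren} identified the invariant relevant here, a long-range ordered fermion parity string whose endpoints are odd under spin flip. They argued that it implies exponentially split edge states. The same order has recently been found in blockaded ladders \cite{Sohal}. Related number-conserving wires can be solved exactly at special couplings \cite{Wires}. Away from solvable points, however, the evidence for stability comes from field theory and numerics. We know of no proof for general perturbations.

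The obstacle is the gapless charge mode. Rigorous treatments of the gapped Haldane phase \cite{Kennedy}, quantum contour expansions \cite{Contours}, and stability theorems for degenerate ground states \cite{Bravyi,Lapa} start from a gapped Hamiltonian. The closest result without a gap is due to Yin and Lucas \cite{Yin}. They establish symmetry breaking for perturbations of commuting Hamiltonians that have a macroscopic energy barrier. They list noncommuting Hamiltonians and barriers of order one as open directions. The Haldane liquid has both features.

In this work we overcome both difficulties in two steps. We first show that holding domain walls at prescribed places in the spin sequence costs an energy proportional to their number, however the charges respond. We then show that this inequality, together with weak spin flips, implies long-range order. The second step is independent of the model. Lieb--Schultz--Mattis twisting supplies the low-lying excitations at incommensurate filling. We do not prove that the perturbed charge sector has Luttinger liquid exponents.

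Section~\ref{sec:model} introduces the model and Sec.~\ref{sec:int} the allowed perturbations. Section~\ref{sec:prop} states the theorem and derives it from two propositions. Observable consequences appear in Sec.~\ref{sec:exp} and a summary in Sec.~\ref{sec:sum}. The propositions are proved in the Appendix.

\section{Squeezed-space description}\label{sec:model}
Consider $N$ fermions on an open chain of $L$ sites, each site being empty or holding one fermion. Let $n_x$ be the occupation and $S^z_x=n_{x\uparrow}-n_{x\downarrow}$. The Hamiltonian of Ref.~\cite{Kestner}, with $V_{\uparrow\uparrow}=V_{\downarrow\downarrow}=V$ and $V_{\uparrow\downarrow}=-V\cos\chi$, is $H_0=T+U$, where
\begin{equation}
T=-t\sum_{x,\sigma}P_S\left(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.}\right)P_S,\qquad
U=\sum_{x<y}u(y-x)\left(V_c\,n_xn_y+V_s\,S^z_xS^z_y\right).
\end{equation}
Here $P_S$ excludes double occupancy, $V_c=V(1-\cos\chi)/2$, and $V_s=V(1+\cos\chi)/2$. We allow any $u\geq0$ with $u(1)=1$ such that
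\begin{equation}
\omega_l\equiv u(l-1)-2u(l)+u(l+1)\geq0\quad(l\geq2),\qquad \omega_2>0,\qquad \bar u\equiv\sum_{r\geq1}r\,u(r)<\infty .
\end{equation}
Such a function is nonincreasing. We assume throughout that
\begin{equation}\label{eq:range}
t>0,\qquad V>0,\qquad \cos\chi>-1,\qquad \bar u\,V\cos\chi<2t .
\end{equation}
For nearest-neighbor interactions $\bar u=1$. Equation~\eqref{eq:range} then covers the whole Haldane liquid regime, up to the onset of phase separation at $V\cos\chi=2t$ \cite{Batista,Giamarchi}. For the dipolar interaction $u(r)=r^{-3}$ we have $\bar u=\pi^2/6$.

Following the squeezed-space construction \cite{Squeezed}, label the particles by their order, $x_1<\dots<x_N$, with spins $\sigma_j=\pm1$. Define $\tau_j=(-1)^j\sigma_j$. The string operator \cite{denNijs}
\begin{equation}
O_{xy}=-S^z_x\exp\Big(i\pi\sum_{x<z<y}S^z_z\Big)S^z_y
\end{equation}
equals $\tau_j\tau_k$ if particles $j$ and $k$ sit at $x$ and $y$, and vanishes if either site is empty.

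A \emph{bond} $b=0,\dots,N$ is the space between particles $b$ and $b+1$, with $x_0=0$ and $x_{N+1}=L+1$. It contains $g_b=x_{b+1}-x_b-1$ holes. An interior bond carries a \emph{wall}, $w_b=1$, if $\tau_b\neq\tau_{b+1}$, and otherwise $w_b=0$. We assign the variables $(g_0,\tau_1)$ to bond $0$, $(g_b,w_b)$ to each interior bond, and $g_N$ to bond $N$. The direct sum of the $N$-particle spaces over all lengths $L$ is then a tensor product over bonds. A given length is the sector with $M\equiv\sum_bg_b=L-N$.

\section{Admissible perturbations}\label{sec:int}
Let $R$ be the unitary that exchanges $\uparrow$ and $\downarrow$. Fix an integer $q\geq2$ and take
\begin{equation}
H=H_0+W,\qquad W=W_{\rm L}+W_{\rm R}+\sum_{Z\subset[1,L]}W_Z .
\end{equation}
Each $Z$ has at most $q$ sites and consists of one or two intervals. The term $W_Z$ acts on $Z$ and conserves the particle number in each interval, and $W_{Z+1}$ is its translate. The end terms $W_{\rm L}$ and $W_{\rm R}$ conserve particle number and act on the first and last $q$ sites. All terms are Hermitian, commute with $R$, and do not depend on $L$. The size of the perturbation is
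\begin{equation}
\epsilon=\|W_{\rm L}\|+\|W_{\rm R}\|+\sum_{Z:\,\min Z=1}(\max Z)\,\|W_Z\| .
\end{equation}
Every translation-invariant, finite-range interaction with the two symmetries is of this form. Examples are transverse fields, complex or correlated hopping, and further-neighbor hopping that lets particles pass one another. The $1/r^3$ spin exchange of polar molecules \cite{Gorshkov} is also included, with either sign.

We need two measures of size in squeezed space. An operator has \emph{bond strength} at most $\eta$ if it is a sum of Hermitian, $M$-conserving terms $h_I$, supported on intervals $I$ of bonds, with $\sum_{I\ni b}\|h_I\|\leq\eta$ for all $b$. Any operator can also be written as $W=\sum_XW^X$, where $W^X$ flips exactly the spins with labels in $X$ and acts arbitrarily on the charges. It has \emph{flip strength} at most $\eta$ if $W^X=0$ for $|X|>q$ and $\sum_{X\ni j}\|W^X\|\leq\eta$ for all $j$. The Appendix shows that, up to an additive constant, $W$ has both strengths at most
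\begin{equation}\label{eq:eta}
\eta=2q^24^q\epsilon .
\end{equation}

\section{Ground state properties}\label{sec:prop}

\subsection{Main results}

\begin{theorem}
Fix $t,V,\chi,u$ as in Sec.~\ref{sec:model}, an integer $q\geq2$, and $0<\rho_0\leq1$. There are positive constants $\epsilon_0,\Delta,c,C,N_0$, depending only on these data, such that the following holds for $\epsilon\leq\epsilon_0$, $N\geq N_0$, and $N/L\geq\rho_0$. Let $E_0$ be the ground state energy of $H$, and let $\Pi$ project onto energies at most $E_0+\Delta/2$.
\begin{enumerate}
\item[(i)] \emph{String order.} Every state in the range of $\Pi$ has $\langle\tau_j\tau_k\rangle\geq1-C\epsilon^2$ for all $j,k$, so that $\sum_{x<y}\langle O_{xy}\rangle\geq\binom N2(1-C\epsilon^2)$. Moreover, in a state of any energy and for every $r\geq1$,
\begin{equation}\label{eq:anystate}
0\leq\frac1L\sum_{x=1}^{L-r}\langle n_xn_{x+r}-O_{x,x+r}\rangle\leq C\epsilon^2+Cr\,\frac{\langle H\rangle-E_0}{L}.
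\end{equation}
\item[(ii)] \emph{Degeneracy.} Let $E_1^\pm\leq E_2^\pm\leq\dots$ be the levels with $R=\pm1$. Then $|E_n^+-E_n^-|\leq Ce^{-N/8}$ whenever either level is at most $E_0+\Delta/2$.
\item[(iii)] \emph{Edge modes.} For each $\ell\leq L/2$ there are $R$-odd observables $\zeta_{\rm L}$ and $\zeta_{\rm R}$, with values in $\{0,\pm1\}$ and supported on the first and last $\ell$ sites, such that
\begin{equation}\label{eq:edge}
\|[H,\zeta_{\rm L}]\Pi\|+\|[H,\zeta_{\rm R}]\Pi\|+\|(\zeta_{\rm L}\zeta_{\rm R}-1)\Pi\|\leq Ce^{-c\ell}.
\end{equation}
\item[(iv)] \emph{Entanglement.} Take a normalized eigenvector of $R$ in the range of $\Pi$, and cut the chain at least $\ell$ sites from both ends. Its Schmidt values $s_1\geq s_2\geq\dots$, padded with zeros, obey $\sum_i(s_{2i-1}-s_{2i})^2\leq Ce^{-c\ell}$.
\item[(v)] \emph{Ring.} Close the chain into a ring, dropping the end terms and all terms that span more than $L/2$ sites. Every ground state of definite momentum satisfies
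\begin{equation}\label{eq:ring}
\langle O_{x,x+r}\rangle\geq\langle n_xn_{x+r}\rangle-C\epsilon^2-Cr/L\qquad(r\leq L/2).
\end{equation}
For $m<L/\gcd(N,L)$, the ring has at least $m+1$ levels within $Cm^2/L$ of its ground state energy.
\end{enumerate}
\end{theorem}

When $N/L$ tends to an irrational number, part (v) gives unboundedly many levels at vanishing energy, together with string order. The density term in Eq.~\eqref{eq:ring} is at least $2N/L-1$. At any filling, its average over all pairs of sites in an interval is at least $(N/L)^2$, by the Cauchy--Schwarz inequality.

\subsection{Analytical derivation}
For a set $D$ of interior bonds, let $P_D=\prod_{b\in D}w_b$. This projector pins walls on $D$ and leaves all other bonds free.

\begin{proposition}\label{prop:pin}
There are $\eta_0,\Delta,N_0>0$, depending only on $t,V,\chi,u,\rho_0$, with the following property. If $H-H_0$ has bond strength at most $\eta_0$, $N\geq N_0$, and $N/L\geq\rho_0$, then for every $D$
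\begin{equation}\label{eq:pin}
P_DHP_D\geq(E_0+\Delta|D|)\,P_D .
\end{equation}
\end{proposition}

For a set $\Lambda$ of particle labels, let $\mu_\Lambda$ be the number of minority spins, that is, the smaller of the numbers of $j\in\Lambda$ with $\tau_j=+1$ and with $\tau_j=-1$.

\begin{proposition}\label{prop:peierls}
Let $H$ be any Hamiltonian for $N>q$ Ising spins $\tau_j$ and an arbitrary finite-dimensional second system. Suppose that $H$ obeys Eq.~\eqref{eq:pin} and has flip strength at most $\eta$, with $\alpha\equiv16e^q\eta/\Delta\leq1/(8q)$. Then for every $\Lambda$
\begin{equation}\label{eq:peierls}
\|(e^{\mu_\Lambda}-1)\Pi\|\leq e^{\alpha|\Lambda|}-1 .
\end{equation}
In particular, $\|\one[\mu_\Lambda\geq s]\,\Pi\|\leq e^{\alpha|\Lambda|-s}$.
\end{proposition}

We choose $\epsilon_0$ so that $\eta\leq\eta_0/2$ and $\alpha\leq1/(8q)$, and take $N_0>2q$. Since $H_0$ flips no spins, both propositions apply. Below, $C$ and $c$ may change from line to line.

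\subsubsection{String order}
For $\Lambda=\{j,k\}$, Eq.~\eqref{eq:peierls} and $e^{2\alpha}-1\leq2\alpha(e-1)$ give
\begin{equation}\label{eq:pair}
\|\one[\tau_j\neq\tau_k]\,\Pi\|\leq2\alpha .
\end{equation}
Hence $\langle\tau_j\tau_k\rangle\geq1-8\alpha^2$, which is the first claim of (i).

Next let $\mathcal N_r=\frac12\sum_x(n_xn_{x+r}-O_{x,x+r})$. It counts pairs of particles at distance $r$ with opposite $\tau$. The contribution with left particle $j$ is a projector supported on bonds $j,\dots,j+r-1$. Thus $\eta_0\mathcal N_r/(2r)$ has bond strength at most $\eta_0/2$ and flips no spins. Both propositions therefore apply to $H-\eta_0\mathcal N_r/(2r)$, with the same $\alpha$.

Each counted pair contains a particle with $\tau_j\neq\tau_1$, and each particle belongs to at most two pairs. By Eq.~\eqref{eq:pair}, a ground state of the modified Hamiltonian has $\langle\mathcal N_r\rangle\leq8\alpha^2N$. Its energy is therefore at least $E_0-8\alpha^2N\eta_0/(2r)$. This gives the operator inequality
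\begin{equation}
\mathcal N_r\leq8\alpha^2N+\frac{2r}{\eta_0}(H-E_0),
\end{equation}
which implies Eq.~\eqref{eq:anystate}.

\subsubsection{Periodic boundary conditions}
Since $\bar u$ and $\epsilon$ are finite, the ring and open Hamiltonians differ in norm by at most a constant. A ring ground state $\psi$ thus has $\langle H\rangle-E_0\leq C$. Equation~\eqref{eq:ring} follows from Eq.~\eqref{eq:anystate} and translation invariance.

The rest of (v) is the standard twist argument \cite{LSM}. Let $Y=\exp(2\pi i\sum_xxn_x/L)$. Each term $h$ of the ring Hamiltonian conserves the number in each of its intervals. Conjugation by $Y^m$ therefore acts on $h$ as conjugation by $e^{2\pi imG/L}$, for an operator with $\|G\|\leq q^2$. It follows that
\begin{equation}
\|Y^mhY^{-m}+Y^{-m}hY^m-2h\|\leq4q^4(2\pi m/L)^2\|h\| .
\end{equation}
The excitation energies of $Y^{\pm m}\psi$ are nonnegative and sum to at most $Cm^2/L$. Each factor of $Y$ shifts the momentum by $2\pi N/L$. So $\psi,Y\psi,\dots,Y^m\psi$ lie in distinct momentum sectors when $m<L/\gcd(N,L)$, which proves (v).

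\subsubsection{Edge modes and level degeneracy}
For odd $m\leq N/2$, define the majority signs
\begin{equation}
\Sigma_{\rm L}=\text{sgn}(\tau_1+\dots+\tau_m),\qquad \Sigma_{\rm R}=\text{sgn}(\tau_{N-m+1}+\dots+\tau_N).
\end{equation}
A term $W^X$ can change $\Sigma_{\rm L}$ only if $X$ meets $[1,m]$ and $\mu_{[1,m]}\geq m/2-q$. Also, if $\Sigma_{\rm L}\neq\Sigma_{\rm R}$, the $2m$ spins involved contain at least $m/2$ minority spins. Proposition~\ref{prop:peierls} gives
\begin{equation}\label{eq:majority}
\|[H,\Sigma_{\rm L}]\Pi\|\leq2m\eta\,e^{\alpha m-m/2+q}\leq Ce^{-m/4},\qquad
\|(\Sigma_{\rm L}\Sigma_{\rm R}-1)\Pi\|\leq2e^{-m/4}.
\end{equation}

Take $m$ as large as allowed. The unitary $\Sigma_{\rm L}$ anticommutes with $R$, so it maps the span of the lowest $n$ states of one sector to an $n$-dimensional subspace of the other. If $E_n^\pm\leq E_0+\Delta/2$, it raises the energy of any state in that span by at most $Ce^{-N/8}$. The min--max principle gives $E_n^\mp\leq E_n^\pm+Ce^{-N/8}$. Applying this to the lower of the two levels proves (ii).

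For (iii), take $m$ proportional to $\ell$ and set $\zeta_{\rm L}=\Sigma_{\rm L}\one[x_m\leq\ell]$, with the mirror definition of $\zeta_{\rm R}$. The last part of the Appendix shows that this truncation adds only $Ce^{-c\ell}$ to the bounds \eqref{eq:majority}.

\subsubsection{Entanglement spectrum degeneracy}
Let $\psi$ be as in (iv), and let $\psi_\pm$ be its projection onto $\zeta_{\rm L}=\zeta_{\rm R}=\pm1$. Equation~\eqref{eq:edge} gives $\|\psi-\psi_+-\psi_-\|\leq Ce^{-c\ell}$. The vectors $\psi_+$ and $\psi_-$ have orthogonal supports on each side of the cut. Up to a sign they are exchanged by $R$, which is a product across the cut. Hence the Schmidt values of $\psi_++\psi_-$ occur in equal pairs.

Mirsky's inequality \cite{Mirsky} states that the Euclidean distance between the ordered singular values of two matrices is at most their Hilbert--Schmidt distance. Applied to $\psi$ and $\psi_++\psi_-$, it proves (iv).

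\section{Experimental detection}\label{sec:exp}
The operators $O_{xy}$, $\zeta_{\rm L}$, and $\zeta_{\rm R}$ are diagonal in the occupation basis. They can be read from spin-resolved images of the kind already used to reveal hidden order in Hubbard chains \cite{Hilker}.

Equation~\eqref{eq:anystate} does not require ground state preparation. In a thermal state at inverse temperature $\beta$, the free energy is at most $E_0$ and the entropy is at most $L\ln3$. Thus $\langle H\rangle-E_0\leq L\ln3/\beta$, and string order extends at least to a distance proportional to $\beta$.

The edge modes can be probed dynamically. For a state in the range of $\Pi$, Eq.~\eqref{eq:edge} bounds the rate of change of $\langle\zeta_{\rm L}\rangle$ by $Ce^{-c\ell}$, even when charge excitations are present.

\section{Summary}\label{sec:sum}
The string order, level pairing, edge modes, and entanglement degeneracy of the Haldane liquid do not depend on conservation of the spin sequence or on truncating the dipolar interaction. They persist under all weak perturbations of the class in Sec.~\ref{sec:int}, uniformly in system size. Proposition~\ref{prop:peierls} applies equally to any other Ising order coupled to gapless degrees of freedom, once Eq.~\eqref{eq:pin} is verified.

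The constants produced by the proof are far too conservative to locate a phase boundary. The theorem also leaves the charge correlations undetermined. In particular it does not exclude crystallization, in which case the hidden order would be accompanied by ordinary magnetic order.

\appendix
\section{}

\subsection{Locality in squeezed space}
Let $a_b|g_b\rangle=|g_b-1\rangle$ and $a_b|0\rangle=0$. In the basis $c^\dagger_{x_1\sigma_1}\cdots c^\dagger_{x_N\sigma_N}|0\rangle$,
\begin{equation}
T=-t\sum_{j=1}^N\left(a^\dagger_{j-1}a_j+\text{h.c.}\right).
\end{equation}
The interaction between particles $j<k$ is supported on bonds $j,\dots,k-1$ and has norm at most $Vu(k-j)$. Hence $H_0$ has bond strength at most $4t+V\bar u$. We will take $\eta_0\leq t$, so that $H$ has bond strength at most
\begin{equation}
B=5t+V\bar u .
\end{equation}
We repeatedly use one consequence: a trace-preserving operation on a set $S$ of bonds changes $\langle H\rangle$ by at most $2B|S|$.

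To obtain Eq.~\eqref{eq:eta}, subtract from each $W_Z$ its value on the empty configuration of $Z$. This at most doubles its norm and shifts $H$ by a constant at each $L$. We use the shifted Hamiltonian in this Appendix. Since $W_Z$ conserves the number in each interval, its matrix elements carry no fermion sign from outside $Z$. It also conserves the label of the leftmost particle in $Z$.

Fix a shape $Z$ that spans $d$ sites. Let $W_{Z,j}$ be the sum over its translates inside the chain, each multiplied by the projector onto ``the leftmost particle in this translate is $j$.'' These operators, summed over $j$, reproduce the sum over translates. At most $q$ translates contain $x_j$, so $\|W_{Z,j}\|\leq2q\|W_Z\|$.

The operator $W_{Z,j}$ reads and changes only the $g_b$ with $|b-j|\leq d$ and the spins $j,\dots,j+d-1$. An $R$-even operator on these spins is generated by single flips and by products of neighboring $\tau$'s. So $W_{Z,j}$ is supported on the bonds $|b-j|\leq d$, of which there are at most $3d$. Including the end terms, the bond strength of $W$ is at most $6q\epsilon\leq\eta$.

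A set flipped by $W_{Z,j}$ has at most $q$ elements and lies in $[j,j+q)\cup[k,k+q)$ for some $j\leq k<j+d$. There are at most $4^qd$ such patterns relative to $j$. Each component has norm at most $\|W_{Z,j}\|$, because it is a signed average of conjugations of $W_{Z,j}$ by products of $\tau$'s. A given pattern contains a given label for at most $q$ values of $j$. The flip strength is thus at most $2q^24^q\epsilon$, again including the end terms.

In the next four subsections, which prove Proposition~\ref{prop:pin}, $W$ is any perturbation of bond strength at most $\eta_0$.

\subsection{Energy of the unperturbed chain}
As for generalized Wigner lattices \cite{Hubbard}, the useful property of $u$ is convexity. Summing second differences gives $u(r)=\sum_{l\geq2}\omega_l(l-r)_+$, where $(y)_+=\max(y,0)$. Now $(l-r)_+$ is the number of windows of $l$ consecutive sites that contain two given sites at distance $r$. The spin-dependent part of $U$ is therefore
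\begin{equation}\label{eq:window}
\frac{V_s}{2}\sum_{l\geq2}\omega_l\sum_{|J|=l}\left(S_J^2-n_J\right),\qquad S_J=\sum_{x\in J}S^z_x,\quad n_J=\sum_{x\in J}n_x ,
\end{equation}
where windows $J$ may overhang the ends of the chain. At fixed positions, $S_J^2$ takes its smallest possible value if there is no wall between the particles in $J$.

Alternating spins thus minimize $U$. For them, pairs with $k-j$ odd have coupling $-V\cos\chi$, and pairs with $k-j$ even have coupling $V\geq V\cos\chi$. Since $u$ is nonincreasing, the alternating series bound gives
\begin{equation}\label{eq:Ulow}
U\geq-V(\cos\chi)_+\sum_{j=1}^{N-1}u(x_{j+1}-x_j).
\end{equation}

Fix all coordinates except $x_j$. Write the wave function as $f(r)$, with $r=x_j-x_{j-1}$ and $f(0)=f(p)=0$ for $p=x_{j+1}-x_{j-1}$. The contribution of particle $j$ to $\langle T+2tN\rangle$ is $t\mathcal D$, where $\mathcal D=\sum_r|f(r+1)-f(r)|^2$. The Cauchy--Schwarz inequality, applied from both ends, gives $|f(r)|^2+|f(p-r)|^2\leq\min(r,p-r)\,\mathcal D$. Multiplying by $u(r)$ and summing over $r$, the other coordinates, and $j$ yields
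\begin{equation}\label{eq:hardy}
2t\sum_{j=1}^{N-1}u(x_{j+1}-x_j)\leq\bar u\,(T+2tN).
\end{equation}

For each spin sequence, $T$ describes free spinless fermions. Using $1-\cos\theta\geq2\theta^2/\pi^2$ on $[0,\pi]$, we get $T+2tN\geq4t\sum_{k=1}^Nk^2/(L+1)^2\geq t\rho_0^2N/3$. With Eqs.~\eqref{eq:Ulow} and \eqref{eq:hardy}, at every filling of at least $\rho_0$,
\begin{equation}\label{eq:lambda}
H_0\geq(\lambda-2t)N,\qquad \lambda=\frac{\rho_0^2}{6}\left[2t-\bar uV(\cos\chi)_+\right]>0 .
\end{equation}

\subsection{Cost of large separations}
We show that for $\eta_0\leq\lambda/4$ and large $N$, every nonempty set $S$ of bonds obeys
\begin{equation}\label{eq:gaps}
\frac BK\sum_{b\in S}g_b\leq H-E_0+5B|S|,\qquad K=2\ell_1^2,\quad \ell_1=\lceil18B/\lambda\rceil ,
\end{equation}
in the physical sector $M_*=L-N$. The reason is that the gas has positive pressure. Let $E(M)$ be the ground state energy of $H$ with $M$ holes.

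Take a ground state with $M\leq M_*$, so that Eq.~\eqref{eq:lambda} applies. Choose $n=\lfloor(N-1)/\ell_1\rfloor$ disjoint blocks of $\ell_1$ consecutive interior bonds. The terms of $H_0$ not contained in a block have total norm at most $B(n+\ell_1+1)$. For $N$ above some $N_0$, the terms of $H_0$ inside at least one block therefore have expectation at least $(\lambda-2t)\ell_1-2B$.

Discard the state of that block. Replace it by a product state with no walls, in which each $g_b$ is the uniform superposition of $\ell_1,\dots,2\ell_1-1$. This adds at most $K$ holes. The new state has $\langle a_b\rangle=1-1/\ell_1$, so its internal $H_0$ energy is at most
\begin{equation}
-2t(\ell_1-1)(1-1/\ell_1)^2+V\ell_1\sum_{i\geq1}u(i\ell_1)\leq-2t\ell_1+2B .
\end{equation}
The terms of $H_0$ that cross the ends of the block change by at most $4B$, and $\langle W\rangle$ changes by at most $2\eta_0\ell_1$. The total change is at most $-\lambda\ell_1/2+8B\leq-B$. Since $H$ conserves hole number, some $M'\leq M+K$ has $E(M')\leq E(M)-B$.

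The nonincreasing function $\bar E(M)=\min_{M'\leq M}E(M')$ thus satisfies $\bar E(M+K)\leq\bar E(M)-B$ for $M\leq M_*$. Adding holes to bond $N$ shows that $E_0=E(M_*)\leq\bar E(M_*)+2B$. Together these give
\begin{equation}\label{eq:pressure}
E(M_*-k)\geq E_0+Bk/K-3B\qquad(0\leq k\leq M_*).
\end{equation}

Finally, take any state with $M_*$ holes and reset $g_b$ to zero for all $b\in S$. The new energy is at most $\langle H\rangle+2B|S|$. By Eq.~\eqref{eq:pressure} it is at least $E_0+(B/K)\sum_{b\in S}\langle g_b\rangle-3B$. This proves Eq.~\eqref{eq:gaps}.

\subsection{Contact between neighboring particles}
A wall could avoid its interaction energy if its two particles stayed apart. We now show that keeping them apart also costs energy. Let $\Theta_b=\one[g_b=0]$ and $\kappa=2V_s\omega_2$, so that $0<\kappa\leq2B$. We claim that, for small $\eta_0$, there is a $\Delta>0$ such that every set $A$ of interior bonds obeys
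\begin{equation}\label{eq:contact}
H_A\equiv H+\kappa\sum_{b\in A}\Theta_b\geq E_0+2\Delta|A| .
\end{equation}

Let $A$ be nonempty and take expectations in a ground state of $H_A$. Then $\langle H\rangle\leq E_0+\kappa|A|$. Set $y_b=2g_b+g_{b+1}$. Equation~\eqref{eq:gaps}, applied to $A$ and to $A+1$, gives $\sum_{b\in A}\langle y_b\rangle\leq21K|A|$. At least half of the bonds in $A$ therefore have $\langle y_b\rangle\leq42K$. Fix such a bond, and define $Q_s=\one[y_b\leq s]$ and $p_s=\langle Q_s\rangle$. Then $p_{-1}=0$, and Markov's inequality gives $p_{84K}\geq1/2$.

The hop $v=a^\dagger_{b-1}a_b$ lowers $y_b$ by two. Every other part of $H_A-W$ lowers it by at most one. Let $h$ be the sum of the terms of $H_A$ that touch bonds $b-1$, $b$, or $b+1$. Their norms sum to at most $9B$. We can write
\begin{equation}
h=-tv+h'+W',\qquad \|h'\|\leq9B,\qquad \|W'\|\leq3\eta_0,\qquad Q_{s-1}h'=Q_{s-1}h'Q_s .
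\end{equation}
In an eigenstate of $H_A$, the commutator of $H_A$ with $v^\dagger Q_{s-1}$ has zero expectation. Hence
\begin{equation}
|\langle v^\dagger Q_{s-1}h\rangle|=|\langle h\,v^\dagger Q_{s-1}\rangle|\leq9B\sqrt{p_s}.
\end{equation}
Also $|\langle v^\dagger Q_{s-1}h'\rangle|\leq9B\sqrt{p_s}$, and $v^\dagger Q_{s-1}v=(1-\Theta_b)Q_{s+1}$. It follows that, for $s\geq-1$,
\begin{equation}
p_{s+1}\leq z+\frac{18B}{t}\sqrt{p_s},\qquad z=\langle\Theta_b\rangle+\frac{3\eta_0}{t}.
\end{equation}

Let $F(z)$ be the result of iterating $p\mapsto z+(18B/t)\sqrt p$ a total of $84K+1$ times from $p=0$. This function is continuous and increasing, and $F(0)=0$. Choose $z_0>0$ with $F(z_0)<1/2$. Since $p_{84K}\geq1/2$, we must have $z>z_0$. If $\eta_0\leq tz_0/6$, then $\langle\Theta_b\rangle\geq z_0/2$ on at least half of $A$. Because $\langle H\rangle\geq E_0$, Eq.~\eqref{eq:contact} holds with $\Delta=\kappa z_0/8$. Note that $z_0<1/2$, so $\Delta\leq B$.

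\subsection{Energy of pinned walls}
We now remove walls by a partial spin flip and compare with the true ground state energy, as in Ref.~\cite{Yin}. With a long-range $u$, removing one wall can raise the energy if other walls are nearby. We therefore remove whole groups.

Choose $\ell_2\geq2$ so that the tail $u_>(r)=\sum_{l>\ell_2}\omega_l(l-r)_+$ satisfies $2V_s\sum_rr\,u_>(r)\leq\Delta/2$. This is possible because $\bar u<\infty$. Set
\begin{equation}
\eta_0=\min\left\{\frac\lambda4,\ \frac{tz_0}{6},\ \frac{\Delta}{8\ell_2+8}\right\}.
\end{equation}
In a configuration with walls on $D$, let $A\supset D$ be the set of walls reachable from $D$ by wall-to-wall steps of at most $\ell_2$ bonds. Decompose a vector $\phi=P_D\phi$ as $\sum_A\phi_A$ according to this set. The projector that selects $A$ depends only on the set $\bar A$ of bonds within distance $\ell_2$ of $A$, and $|\bar A|\leq(2\ell_2+1)|A|$.

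The Hamiltonian $H_0$ commutes with all these projectors. A term $h_I$ of $W$ commutes with those for which $\bar A\cap I=\emptyset$. Its off-diagonal contribution to $\langle\phi|W|\phi\rangle$ is therefore at most $2\|h_I\|\sum_{A:\bar A\cap I\neq\emptyset}\|\phi_A\|^2$ in magnitude. Summing over $I$ gives
\begin{equation}\label{eq:pinch}
\langle\phi|H|\phi\rangle\geq\sum_A\langle\phi_A|\left(H-(4\ell_2+2)\eta_0|A|\right)|\phi_A\rangle .
\end{equation}

Let $\mathcal F_A$ be the unitary that toggles $w_b$ for $b\in A$, and apply it to $\phi_A$. It commutes with $T$ and with the density interaction. The remaining terms change as follows, per unit norm.
\begin{itemize}
\item Consider a window of at most $\ell_2$ sites in Eq.~\eqref{eq:window}. If a bond of $A$ lies between two of its particles, then all its walls belong to $A$ and are removed. Otherwise $S_J^2$ is unchanged. No such window gains energy, and each $b\in A$ with $g_b=0$ releases $\kappa$ from its two-site window.
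\item The longer windows make up the pair interaction $V_su_>$. At most $r$ pairs at distance $r$ straddle a given bond. This part changes by at most $\Delta|A|/2$.
\item The expectation of $W$ changes by at most $2\eta_0|A|$.
\end{itemize}
Consequently,
\begin{equation}
\langle\phi_A|H|\phi_A\rangle\geq\langle\mathcal F_A\phi_A|H_A|\mathcal F_A\phi_A\rangle-(\Delta/2+2\eta_0)|A|\,\|\phi_A\|^2 .
\end{equation}
Combining this with Eqs.~\eqref{eq:contact} and \eqref{eq:pinch} gives $\langle\phi|H|\phi\rangle\geq\sum_A(E_0+\Delta|A|)\|\phi_A\|^2$. Since $|A|\geq|D|$, Proposition~\ref{prop:pin} follows.

\subsection{Contour expansion}
We turn to Proposition~\ref{prop:peierls}. Space-time contours and tree bounds are standard tools \cite{Contours}. Here, however, the weights are operators, which neither factorize nor have a definite sign. We will select a few contours by inclusion--exclusion and sum all the others exactly.

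\emph{Histories.} Set $E_0=0$. Fix a normalized $\psi$ in the range of $\Pi$ and a number $\beta>0$, and write $\psi=e^{-\beta H}e^{\beta H}\psi$. Expand $e^{-\beta H}$ in a Dyson series in the spin-flipping parts $W^X$, $X\neq\emptyset$. Imaginary time runs from $0$ at the left of the operator product to $\beta$ at the right. A \emph{history} consists of a spin configuration at time $\beta$ and finitely many \emph{events} $(s,X)$. The series converges absolutely, since the space is finite dimensional. All sums below include integration over event times.

A \emph{line} is a maximal time interval during which a given bond carries a wall. Let $\partial X$ be the set of interior bonds with exactly one endpoint in $X$, so that $1\leq|\partial X|\leq2q$. An event $(s,X)$ is an endpoint of exactly one line on each bond of $\partial X$, and of no other line. Lines joined through events form connected components, which we call \emph{contours}. Let $|\gamma|$ be the total length of the lines of a contour $\gamma$. Let $\Gamma$ be the set of contours of the history that reach time $0$.

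\emph{Inclusion--exclusion.} The observable $\mu_\Lambda$ depends only on the walls. For $G\subset\Gamma$, let $\mu(G)$ be its value when the only walls are those of $G$ at time $0$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
e^{\mu(\Gamma)}-1=\sum_{\emptyset\neq G\subset\Gamma}f(G),\qquad f(G)=\sum_{G'\subset G}(-1)^{\#(G\setminus G')}e^{\mu(G')} .
\end{equation}
The minority count is subadditive under pointwise multiplication of spin configurations. Adding or removing $\gamma$ therefore changes $\mu$ by at most $\mu(\gamma)$. Hence $f(G)=0$ if some $\gamma\in G$ has $\mu(\gamma)=0$, and in all cases
\begin{equation}\label{eq:fbound}
|f(G)|\leq\prod_{\gamma\in G}2e^{\mu(\gamma)} .
\end{equation}

\emph{Resummation.} Fix a nonempty family $G$ that occurs in Eq.~\eqref{eq:mobius}. Let its events be $(s_i,X_i)$ with $s_1<\dots<s_n$, and put $s_0=0$ and $s_{n+1}=\beta$. Let $D_i$ be the set of bonds occupied by its lines during $(s_i,s_{i+1})$.

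A history has $G\subset\Gamma$ if and only if it contains these events and has walls on $D_i$ throughout each interval $(s_i,s_{i+1})$. Necessity is clear. Conversely, each line of $G$ is then a maximal line of the history, since it ends at a toggling event or at time $0$ or $\beta$. Each event of $G$ already has all its $|\partial X|$ lines in $G$. So nothing else can attach to $G$.

Summing over all other events in an interval thus gives the Dyson series of
\begin{equation}
\mathcal E_D(s)=P_D\,e^{-sP_DHP_D},\qquad \|\mathcal E_D(s)\|\leq e^{-\Delta|D|s},
\end{equation}
where the bound is Eq.~\eqref{eq:pin}. The histories with $G\subset\Gamma$ contribute exactly
\begin{equation}\label{eq:resum}
\mathcal E_{D_0}(s_1)\,(-W^{X_1})\,\mathcal E_{D_1}(s_2-s_1)\cdots(-W^{X_n})\,\mathcal E_{D_n}(\beta-s_n)\,e^{\beta H}\psi .
\end{equation}

Every contour of $G$ is connected and reaches time $0$, so $D_i\neq\emptyset$ for $i<n$. If $D_n=\emptyset$, the last factors combine into $e^{s_nH}\psi$. This vector has norm at most $e^{\Delta s_n/2}$, and $s_n\leq\sum_{\gamma\in G}|\gamma|$. If $D_n\neq\emptyset$, we use $\|e^{\beta H}\psi\|\leq e^{\Delta\beta/2}$ and $\beta\leq\sum_{\gamma\in G}|\gamma|$. In both cases the vector \eqref{eq:resum} has norm at most $\prod_{\gamma\in G}\xi(\gamma)$, where
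\begin{equation}
\xi(\gamma)=e^{-\Delta|\gamma|/2}\prod_{(s,X)\in\gamma}\|W^X\| .
\end{equation}
Using Eqs.~\eqref{eq:mobius} and \eqref{eq:fbound}, and dropping the compatibility constraints between contours, we obtain
\begin{equation}\label{eq:Xi}
\|(e^{\mu_\Lambda}-1)\psi\|\leq e^{2\Xi}-1,\qquad \Xi=\sum_{\gamma:\,\mu(\gamma)>0}e^{\mu(\gamma)}\xi(\gamma).
\end{equation}

\emph{Counting.} Consider first a contour that does not reach time $\beta$. It is determined by its $n$ events, and its walls at time $0$ result from applying their flips to a uniform configuration. Hence $\mu(\gamma)\leq qn$, and $\mu(\gamma)>0$ requires an event $(s,X)$ with $X\cap\Lambda\neq\emptyset$. Take such an event as the root of a spanning tree of the events, whose edges are lines.

Both the root time $s$ and the total edge length are at most $|\gamma|$. We may therefore bound $e^{\mu(\gamma)}\xi(\gamma)$ by a product of factors: $e^{-\Delta s/4}$ for the root, $e^q\|W^X\|$ for each event, and $e^{-\Delta|s'-s''|/4}$ for each edge between times $s'$ and $s''$.

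An event has at most one child through each of its at most $2q$ bonds. For a child attached through bond $b$, the time integral is at most $8/\Delta$, and $\sum_{X:\,\partial X\ni b}\|W^X\|\leq2\eta$. Each child thus contributes at most $\alpha$. The sum over the descendants of an event, up to $k$ generations, is bounded by $\nu_k$, where $\nu_0=1$ and $\nu_{k+1}=(1+\alpha\nu_k)^{2q}$. Since $(1+2\alpha)^{2q}\leq e^{1/2}<2$, all $\nu_k\leq2$. These contours contribute to $\Xi$ at most
\begin{equation}
|\Lambda|\,\eta e^q\cdot\frac4\Delta\cdot2=\frac{\alpha|\Lambda|}{2}.
\end{equation}

A contour that reaches time $\beta$ has $|\gamma|\geq\beta$ and $\mu(\gamma)\leq N$. It is determined by its events and by one of at most $2^N$ sets of walls at time $\beta$. The same tree bound, rooted at any event if there is one, limits the contribution of these contours to $(2e)^N(1+2N\eta\beta)e^{-\Delta\beta/4}$. This vanishes as $\beta\to\infty$ at fixed $N$. The left side of Eq.~\eqref{eq:Xi} does not depend on $\beta$, so Eq.~\eqref{eq:peierls} follows.

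\subsection{Localization of the edge operators}
It remains to confine the first $m$ particles near the left end. We use an exponential localization argument of the type found in Refs.~\cite{Frohlich,Yin}. Let $\mathcal Q_a=\one[x_m-m>a]$, and note that $x_m-m=\sum_{b<m}g_b$. For $a\geq8Km$, Eq.~\eqref{eq:gaps} gives $\mathcal Q_a(H-E_0)\mathcal Q_a\geq3B\mathcal Q_a$.

A term of $H$ that moves $x_m$ must touch bond $m$, and it moves $x_m$ by at most $q$. The identity
\begin{equation}
\mathcal Q_a(H-E_0)\mathcal Q_a\Pi=\mathcal Q_a\Pi(H-E_0)\Pi-\mathcal Q_aH(1-\mathcal Q_a)\Pi
\end{equation}
therefore implies $3B\|\mathcal Q_a\Pi\|\leq(\Delta/2)\|\mathcal Q_a\Pi\|+B\|\mathcal Q_{a-q}\Pi\|$. Since $\Delta\leq B$, iteration gives
\begin{equation}
\|\mathcal Q_a\Pi\|\leq2^{-(a-8Km)/q}.
\end{equation}

Let $m$ be the largest odd integer not exceeding $\rho_0\ell/(18K)$. If no positive one exists, then $\ell$ is bounded, and (iii) holds with $\zeta_{\rm L}=\zeta_{\rm R}=0$ after enlarging $C$. Otherwise $m\leq N/2$ and $m+8Km\leq\ell/2$, so $\|\one[x_m>\ell-q]\,\Pi\|\leq2^{1-\ell/(2q)}$.

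The difference $\Sigma_{\rm L}-\zeta_{\rm L}=\Sigma_{\rm L}\one[x_m>\ell]$ is supported on bonds $0,\dots,m-1$. Hence
\begin{equation}
\|(\Sigma_{\rm L}-\zeta_{\rm L})\Pi\|\leq2^{1-\ell/(2q)},\qquad
\|[H,\Sigma_{\rm L}-\zeta_{\rm L}]\Pi\|\leq2Bm\,2^{1-\ell/(2q)} .
\end{equation}
The class of Hamiltonians is closed under reflection, so the same bounds hold at the right end. Together with Eq.~\eqref{eq:majority} and its mirror image, they give Eq.~\eqref{eq:edge}. This completes the proof of the theorem.

\end{document}
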